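\documentclass[10pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Ribbon tilings without height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it ribbon tile} of order $n$ is a path of $n$ grid squares whose
steps go up or to the right. Sheffield proved that the ribbon tilings
of a simply connected region correspond to the acyclic orientations
of a partially oriented graph, and deduced Pak's conjecture that any
two of them are connected by two-tile moves.

We give a short, self-contained proof. On two consecutive diagonals of
the grid, a tiling is a row of monomers and dimers. To realize a given
orientation, we sort each row separately, and a parity observation
shows that the sorted rows fit together. We also recover the linear
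algorithm for tileability.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Ribbon tilings}
Fix $n\ge2$; the case $n=1$ is trivial. The grid square indexed by
$(x,y)$ has {\it level} $x+y$ and {\it position} $x-y$, and its {\it
color} is its level modulo $n$. We turn the grid so that position and
level are the horizontal and vertical coordinates of a square's
center. Two squares are then adjacent exactly when their levels and
their positions both differ by one.

A {\it ribbon tile} of {\it level} $c$ has one square on each of the
levels $c,\ldots,c+n-1$, the squares on consecutive levels being
adjacent. A {\it region} $R$ is a finite connected set of squares, and
a {\it tiling} is a partition of $R$ into ribbon tiles. We call $R$
{\it simply connected} if every cycle of adjacent squares in $R$ has
winding number zero around every square outside $R$. A {\it local
move} changes a tiling by replacing two of its tiles with two others.

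Pak \cite{P} conjectured that local moves connect all tilings of a
simply connected region. For dominoes this follows from the height
functions of Thurston \cite{T}, which build on work of Conway and
Lagarias \cite{CL}. The tile invariants predicted by the conjecture
were established by Muchnik and Pak \cite{MuP} for $n=4$ and by Moore
and Pak \cite{MP} for all $n$. Sheffield \cite{S} then proved the
conjecture using height functions with values in $\mathbb Z^n$. The
four results stated in this introduction are all his, and our purpose
is to prove them more simply.

\begin{thm}\label{connected}
If $R$ is simply connected, every tiling of $R$ can be reached from
every other by local moves.
\end{thm}

The main theorem, from which this one follows, needs some notation.
For squares, write $s\prec s'$ if their levels differ by at most one
and $s$ has the smaller position. A {\it boundary square} is a square
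outside $R$ with a neighbor in $R$. The {\it pieces} of a tiling
$\alpha$ are its tiles and the boundary squares. For distinct pieces,
write $a\prec b$ if $s\prec s'$ for some squares $s$ of $a$ and $s'$
of $b$. Let $G_R(\alpha)$ be the directed graph of this relation.
Label the tiles of level $c$ from left to right as
$t_{c,1}(\alpha),t_{c,2}(\alpha),\ldots$.

\begin{lem}\label{forced}
If $R$ is simply connected, the same labels $t_{c,i}$ occur in all
tilings of $R$. The relation $\prec$ between a labeled tile and a
boundary square does not depend on the tiling. Neither does the
relation between two labeled tiles whose levels are congruent modulo
$n$.
\end{lem}

Let $G_R$ be the graph whose vertices are the boundary squares and the
labels. A boundary square {\it spans} its own level, and $t_{c,i}$
spans the levels $c,\ldots,c+n-1$. Two vertices are joined when they
span levels that differ by at most one. Each $G_R(\alpha)$ is an
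orientation of $G_R$ (see Lemma \ref{order}). An edge is {\it forced}
if it has a boundary square as an endpoint, or if it joins $t_{c,i}$
to $t_{d,j}$ with $c\equiv d\pmod n$. By Lemma \ref{forced}, all
tilings give a forced edge the same direction. Call an orientation of
$G_R$ {\it admissible} if it is acyclic and gives every forced edge
that direction.

\begin{thm}\label{main}
Let $R$ be simply connected and tileable. Then $\alpha\mapsto
G_R(\alpha)$ is a bijection from tilings to admissible orientations,
under which local moves become reversals of single edges. That is:
\begin{enumerate}
\item each $G_R(\alpha)$ is admissible;
\item $G_R(\alpha)$ determines $\alpha$;
\item each admissible orientation comes from a tiling;
\item $\alpha$ and $\beta$ are one local move apart exactly when
$G_R(\alpha)$ and $G_R(\beta)$ disagree on a single edge.
\end{enumerate}
\end{thm}

Theorem \ref{connected} follows by a standard sorting argument. Choose
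linear orders $L$ and $L'$ of the vertices that extend $G_R(\alpha)$
and $G_R(\beta)$. As long as $L\ne L'$, some two consecutive vertices
of $L$ occur in the opposite order in $L'$; exchange them in $L$. This
lowers the number of pairs on which $L$ and $L'$ disagree, and it
never exchanges the ends of a forced edge. So each intermediate order
induces an admissible orientation, and each exchange reverses at most
one edge. Theorem \ref{main} turns this into a sequence of local moves
from $\alpha$ to $\beta$.

The proof of Theorem \ref{main} also yields the following.

\begin{thm}\label{algorithm}
For fixed $n$, one can find a tiling of a simply connected region $R$,
or determine that there is none, in time $O(|R|)$.
\end{thm}

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{main} that we know is the one
in \cite{S}. There, Lemma \ref{forced} comes from studying the record
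values of a height function along diagonals. Part (3) is proved by
axiomatizing the graphs consistent with a region and removing one tile
at a time, with a new region, graph and orientation at each step. Part
(4) rests on an inspection of two-tile regions. We need none of these
steps. The main new point is that (3) follows, without induction, from
rearranging two levels at a time. Part (4) is proved by a count on the
same two levels.

Several ingredients are borrowed. The invariant in Lemma \ref{flux} is
that of \cite[Lemma 3.1]{S}, where it is a difference of heights. We
obtain it as a flow across a cut, a familiar device for dominoes; see
\cite{STCR}. The parity in Lemma \ref{parity} underlies the record
argument of \cite{S}, and Lemma \ref{rank} is implicit in the proof of
(2) given there. Blackburn, Chen and Kargin \cite{BCK} use close
relatives of both observations, including runs on two consecutive
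levels, to bound the number of tilings. Our proof of (1) shortens
Sheffield's minimal cycle argument, and the use of a topological sort
for Theorem \ref{algorithm} is also his.

Section \ref{strips} describes a tiling on two consecutive levels.
Section \ref{proofs} proves Lemma \ref{forced} and Theorems \ref{main}
and \ref{algorithm}. Section \ref{open} concerns regions with holes.

\section{Strips, Monomers and Dimers}\label{strips}
The {\it strip} $S_d$ consists of all grid squares of levels $d-1$ and
$d$. It is a zigzag path, with one square at each integer position.
Note that $s\prec s'$ means that $s$ is to the left of $s'$ in some
strip. A piece that meets a strip covers either one square of it or
two consecutive squares, so the pieces meeting a strip are linearly
ordered from left to right.

\begin{lem}\label{order}
Two pieces are comparable under $\prec$ if and only if they meet a
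common strip. On the pieces meeting any one strip, $\prec$ is the
left-to-right order.
\end{lem}

\begin{proof}
We need only show that two pieces have the same order in all the
strips that they both meet. These strips are consecutive. If both
pieces meet $S_d$ and $S_{d+1}$, each has a square on level $d$, and
those two squares decide the order in both strips.
\end{proof}

Restricting to a single level gives a rule for locating the tiles.

\begin{lem}\label{rank}
The $k$th square of $R$ from the left on level $\ell$ belongs to the
$k$th tile, in the order $\prec$, among those that meet level $\ell$.
\qed
\end{lem}

A {\it run} of $S_d$ is a maximal set of consecutive squares of $S_d$
that lie in $R$. It is flanked by two boundary squares. A tile of
level $c$ meets $S_d$ exactly when $d-n\le c\le d$, and then it meets
just one run. If $d-n<c<d$, it covers two consecutive squares, which
we call a {\it dimer}. Otherwise it covers a single square, a {\it
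monomer}, which is on level $d$ if $c=d$ and on level $d-1$ if
$c=d-n$. In particular, the monomers of a strip come from tiles whose
levels are congruent modulo $n$.

\begin{lem}\label{parity}
However a run is cut into monomers and dimers, the $j$th monomer from
the left is on the same level as the $j$th square of the run.
\end{lem}

\begin{proof}
The levels alternate along the run, and the $j$th monomer is preceded
by $j-1$ monomers and an even number of other squares.
\end{proof}

For example, here are two ways to fill a run with monomers $p,q$ and
dimers $u,v$. Since $p$ and $q$ keep their order, they keep their
levels.
\[
\begin{array}{cccccc}
 &u& &q& &v\\
p& &u& &v&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{cccccc}
 &v& &u& &q\\
v& &u& &p&
\end{array}
\]

\section{Tilings of a Simply Connected Region}\label{proofs}
Throughout this section $R$ is simply connected.

\subsection{The Forced Edges}
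A {\it flow} is an antisymmetric integer function on ordered pairs of
adjacent squares of $R$. It is a {\it $c$-flow} if its net outflow is
$1$ at each square of color $c-1$, is $-1$ at each square of color
$c$, and is $0$ elsewhere. Its {\it flux} through a run $I$ of $S_d$
is the net flow from the squares of $I$ on level $d$ to those on level
$d-1$.

\begin{lem}\label{flux}
Let $I$ be a run of $S_d$ and let $d-n<c<d$. The number of tiles of
level $c$ that meet $I$ is the same in all tilings, and equals the
flux through $I$ of any $c$-flow.
\end{lem}

\begin{proof}
A tiling gives a $c$-flow: along each tile, send one unit from the
square of color $c-1$ to the square of color $c$. If the tile's level
is not congruent to $c$, this unit takes a single step up, and the
step is not in $S_d$ because $d\not\equiv c\pmod n$. Otherwise the
unit descends the whole tile, so it takes a step in $I$ exactly when
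the tile has level $c$ and meets $I$. The flux of this flow is
therefore the number in question.

It remains to see that all $c$-flows have the same flux. The
difference of two of them has zero net outflow everywhere, so it is a
sum of unit flows around cycles in $R$. Draw these cycles through the
centers of the squares. Join interior points of the two squares
flanking $I$ by a horizontal segment at height $d-\frac12$. The steps
that cross this segment are exactly the steps within $I$. So the flux
of a cycle is, up to sign, the difference of its winding numbers
around the two flanking squares. Both are zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{forced}]
Compare two tilings on a run $I$ of $S_d$. By Lemma \ref{flux} they
have equally many dimers in $I$, and hence equally many monomers. By
Lemma \ref{parity} their $j$th monomers in $I$ lie on the same level,
and so come from tiles of the same level. Together with Lemma
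\ref{flux}, this shows that for every $c$ with $d-n\le c\le d$, the
two tilings have equally many tiles of level $c$ meeting $I$.

All tiles of such a level $c$ meet $S_d$, and they are labeled from
left to right. So in both tilings each run of $S_d$ is met by the same
labels, and the labels of the monomers of $S_d$ appear in the same
order. The first fact fixes the set of labels and, by Lemma
\ref{order}, the relation between tiles and boundary squares. The
second fixes the relation between comparable tiles of congruent levels
$c\le d$, since then $c\in\{d-n,d\}$ and both give monomers of $S_d$.
\end{proof}

\subsection{The Correspondence with Acyclic Orientations}
Assume now that $R$ has a tiling. The next four lemmas are the four
parts of Theorem \ref{main}.

\begin{lem}
For each tiling $\alpha$, the orientation $G_R(\alpha)$ is admissible.
\end{lem}

\begin{proof}
Only acyclicity is in question. Suppose there is a directed cycle, and
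take a shortest one. Choose a piece $v$ on it whose top level, say
$d-1$, is as low as possible, and let $u\prec v\prec w$ be its
neighbors on the cycle. Each of $u$ and $w$ has a square of level at
least $d-1$, by the choice of $v$. Each also has a square of level at
most $d$, being comparable with $v$. So all three pieces meet $S_d$.
By Lemma \ref{order} we have $u\ne w$ and $u\prec w$, and omitting $v$
gives a shorter cycle.
\end{proof}

\begin{lem}\label{injective}
The tile $t_{c,i}(\alpha)$ is determined by the directions in
$G_R(\alpha)$ of the edges at $t_{c,i}$. In particular, $G_R(\alpha)$
determines $\alpha$.
\end{lem}

\begin{proof}
These directions give the rank of the tile on each of its levels, so
Lemma \ref{rank} gives its squares.
\end{proof}

\begin{lem}\label{surjective}
If $A$ is admissible, there is a tiling $\beta$ with $G_R(\beta)=A$.
\end{lem}

\begin{proof}
The vertices spanning a level of a given strip are pairwise adjacent,
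so $A$, being acyclic, orders them linearly. On each level $\ell$, the
region has as many squares as there are labels spanning $\ell$. Give
the $k$th square from the left to the $k$th of these labels in the
order $A$. We claim that this assignment is the required tiling.

Fix a tiling $\alpha$ and a strip $S_d$. The tiling cuts each run into
labeled monomers and dimers. Rearrange these, within their runs, into
the order $A$. Any two monomers are joined by a forced edge, so the
$j$th monomer of a run is still the $j$th, and by Lemma \ref{parity}
it stays on its level. A dimer covers one square on each level
wherever it is put. Thus each label still has exactly one square on
each level of $S_d$ that it spans.

Moreover, all the pieces in the strip now appear in the order $A$.
Indeed, two successive pieces either lie in one run or include a
boundary square. In the second case their order is the same as in
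$\alpha$, and their edge is forced.

It follows that the rearranged strip agrees with our assignment on
both of its levels. Since $d$ was arbitrary, the squares assigned to a
label on consecutive levels are adjacent. So the assignment is a
tiling $\beta$, and in every strip its pieces appear in the order $A$.
The edges $t_{c,1}\to t_{c,2}\to\cdots$ are forced, so the tile
assigned to $t_{c,i}$ is $t_{c,i}(\beta)$. Hence $G_R(\beta)=A$.
\end{proof}

\begin{lem}
Tilings $\alpha$ and $\beta$ are one local move apart if and only if
$G_R(\alpha)$ and $G_R(\beta)$ disagree on exactly one edge.
\end{lem}

\begin{proof}
If the orientations disagree on exactly one edge, then
$\alpha\ne\beta$, and by Lemma \ref{injective} only the two tiles at
the ends of that edge can differ. This is a local move.

Conversely, suppose $\beta$ arises from $\alpha$ by replacing two
tiles, of levels $c$ and $c'$. By Lemma \ref{forced} the new tiles
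also have levels $c$ and $c'$. We have $|c-c'|<n$, for otherwise the
vacated set has at most one square per level and the new tiles are the
old ones.

Let $u$ be any unchanged tile and let $e$ be its level. For
$|k-e|\le n$, let $N_k$ be the number of tiles $t\prec u$ of level
$k$. The move can alter $N_k$ only if $k\in\{c,c'\}$. For $e\le d\le
e+n$ the tile $u$ meets $S_d$; consider the squares of $R$ to its left
in that strip. The number of them on level $d$ minus the number on
level $d-1$ equals
\[
N_d-N_{d-n},
\]
because dimers contribute zero. So the move preserves this difference.
It cannot alter both terms, as $|c-c'|<n$, and therefore it alters
neither. Thus every $N_k$ is preserved.

Now $u$ has the label $t_{e,N_e+1}$, and $t_{k,i}\prec u$ exactly when
$i\le N_k$. So $u$ keeps its label, and all edges between $u$ and
other tiles keep their directions. Edges at boundary squares are
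forced. The only edge that can change is therefore the one between the
labels of the two replaced tiles, and by Lemma \ref{injective} it does
change.
\end{proof}

This completes the proofs of Theorems \ref{main} and \ref{connected}.

\subsection{Finding a Tiling}
\begin{proof}[Proof of Theorem \ref{algorithm}]
Since $R$ is connected, its levels and positions lie in intervals of
length $O(|R|)$. A bucket sort therefore lists the runs and boundary
squares of all strips, in order, in linear time. Suppose first that
$R$ is tileable. Each of the following steps takes linear time.
\begin{enumerate}
\item For each color $c$, find the $c$-flow supported on a spanning
tree of $R$ by working inward from the leaves. It exists because all
colors occur equally often.
\item In each run, read off the number of dimers from tiles of each
level using Lemma \ref{flux}. This gives the number of monomers, and
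Lemma \ref{parity} gives their levels in order. Assign labels from
left to right, as in the proof of Lemma \ref{forced}.
\item For each strip $S_d$, form $n$ lists in left-to-right order.
Each contains the boundary squares of $S_d$. One also contains the
labels of the monomers, and each of the others contains the labels
$t_{c,i}$ for one $c$ with $d-n<c<d$. The forced edges are exactly the
pairs that share a list, and the lists have total length $O(|R|)$.
\item Draw an arc from each entry of a list to the next, and sort the
resulting directed graph topologically. The linear order obtained
induces an admissible orientation.
\item Take the labels in this order, and give each the leftmost unused
square of $R$ on every level that it spans.
\end{enumerate}
The last step is the assignment in the proof of Lemma
\ref{surjective}, so it produces a tiling. When $R$ is not known to be
tileable, run the same steps under the same time bound and check the
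output. If a step fails, the time runs out, or the output is not a
tiling, then no tiling exists.
\end{proof}

\section{An Open Problem}\label{open}
Simple connectivity entered only at the end of the proof of Lemma
\ref{flux}. When $R$ has holes, the fluxes can vary from one tiling to
another, and the algorithm above does not know which values to use.
The following existence problem is recorded as open in \cite{BCK}.

\begin{question}
For fixed $n\ge3$, how hard is it to decide whether a region with
holes has a ribbon tiling of order $n$?
\end{question}

\end{document}
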